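\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title[Non-trivial time-changes of unipotent flows]{Non-trivial time-changes of unipotent flows on quotients of Lorentz groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tang proved that if $\Gamma\subset SO(n,1)$ is a cocompact lattice with a Laplace eigenvalue in $(0,\frac14)$, then the unipotent flow on $SO(n,1)/\Gamma$ has a time-change that is not measurably conjugate to it. We give a short proof of this theorem, with an explicit real-analytic time-change. We also prove the rigidity theorem behind it, for all lattices and with no integrability assumption on transfer functions.

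The proof combines a shearing estimate for one matrix entry, a connectedness argument based on the spectral gap, and a computation with a spherical function.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}
Let $G$ be the identity component of $SO(n,1)$, $n\geq2$, let $\Gamma\subset G$ be a lattice, and let $\mu$ be the Haar probability measure on $X=G/\Gamma$. A nonzero nilpotent element $U$ of the Lie algebra generates a unipotent flow $u^t=\exp(tU)$ on $X$. A positive function $\tau$ with $\int\tau\,d\mu=1$ determines a \emph{time-change} $\phi^\tau_t$ of this flow by
\[
\phi^{\tau}_{\xi(x,t)}(x)=u^tx,\qquad \xi(x,t)=\int_0^t\tau(u^sx)\,ds.
\]
It preserves the measure $\mu_\tau=\tau\mu$. Two functions $f_1,f_2$ are \emph{measurably cohomologous} if there is a measurable \emph{transfer function} $F$ such that, for every $T$ and almost every $x$,
\[
\int_0^T(f_1-f_2)(u^tx)\,dt=F(u^Tx)-F(x).
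\]
Cohomologous time-changes are conjugate. To obtain a flow not conjugate to $u^t$, one needs a converse to this fact, together with a function that is not cohomologous to a constant.

For $n=2$ these were supplied by Ratner \cite{Ra} and by Flaminio and Forni \cite{FF}. Tang \cite{Ta} constructed non-trivial time-changes for all $n$, by extending Ratner's method and proving a Sobolev branching theorem for the complementary series. Artigiani, Flaminio and Ravotti \cite{AFR} carried the method to other semisimple groups, under a hypothesis on limits of graph joinings. Lindenstrauss and Wei \cite{LW} proved rigidity for all integrable time-changes of unipotent flows on semisimple quotients that are not loosely Kronecker; see also \cite{NW}.

The purpose of this paper is to prove Tang's theorem by a much shorter route. As in \cite{Ra,Ta}, let $\mathbf K(X)$ be the set of positive measurable $\tau$ of integral $1$ such that $\tau$ and $\tau^{-1}$ are bounded and, for some $\kappa>0$,
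\begin{equation}\label{eq:mix}
\Big|\int_X\tau(u^tx)\tau(x)\,d\mu(x)-1\Big|=O(|t|^{-\kappa}).
\end{equation}
Let $X_0=G/\Gamma_0$ be a second finite volume quotient, possibly equal to $X$, with Haar probability measure $\mu_0$.

\begin{thm}\label{thm:rigid}
Let $\tau\in\mathbf K(X)$. Suppose that there is an isomorphism of measure spaces $\psi:(X_0,\mu_0)\to(X,\mu_\tau)$ with $\psi\circ u^t=\phi^\tau_t\circ\psi$ almost everywhere, for every $t$. Then $\tau$ is measurably cohomologous to $1$. Consequently $\tau\circ c$ is measurably cohomologous to $\tau$ for every $c$ in the centralizer $C_G(U)$.
\end{thm}

This contains \cite[Theorem 1.1]{Ta}, where the first conclusion requires the transfer functions between $\tau$ and $\tau\circ c$ to be integrable. The statement is known, from \cite{Ra} for $n=2$ and from \cite{LW} for $n\geq3$. Our contribution is the proof.

Next, let $K=SO(n)$. We regard functions on the hyperbolic orbifold $K\backslash X$, of curvature $-1$, as functions on $X$.

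\begin{thm}\label{thm:eigen}
Let $\Gamma$ be cocompact, and let $f\neq0$ be a real Laplace eigenfunction on $K\backslash X$ with eigenvalue in $(0,\frac{2n-3}{4})$. Then $f$ is not measurably cohomologous to $0$. Moreover, $1+\epsilon f\in\mathbf K(X)$ whenever $|\epsilon|\,\|f\|_\infty<1$.
\end{thm}

The interval $(0,\frac{2n-3}4)$ contains $(0,\frac14)$, and it corresponds to the full range of complementary series used in \cite{Ta}. Such lattices exist in every dimension: take large cyclic covers of a closed hyperbolic manifold with positive first Betti number \cite{Mi,Ran}. The two theorems give the main result of \cite{Ta}, namely its Corollary 1.5, in an explicit form.

\begin{cor}\label{cor:main}
Let $\Gamma$ and $f$ be as in Theorem \ref{thm:eigen}, and let $0<|\epsilon|<\|f\|_\infty^{-1}$. Then the real-analytic time-change given by $\tau=1+\epsilon f$ is not measurably conjugate to the unipotent flow on $X$, or on any other finite volume quotient of $G$.
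\end{cor}
\begin{proof}
We have $\tau\in\mathbf K(X)$. If a conjugacy existed, Theorem \ref{thm:rigid} would make $\epsilon f$ measurably cohomologous to $0$, contrary to Theorem \ref{thm:eigen}.
\end{proof}

Several ideas below are borrowed. The renormalization of $\psi$ by the geodesic flow and the comparison along the opposite horocycle are due to Ratner \cite{Ra}. Proposition \ref{prop:shear} is a variant of her Basic Lemma and of the shearing proposition of \cite{Ta}. Limits of renormalized joinings are studied in \cite{AFR}. The idea that a spectral gap forces the renormalized maps to converge comes from \cite{LW}, where it is implemented through a new ergodic theorem for $SL_2(\R)$. For $n=2$, the asymptotics of ergodic integrals underlying Theorem \ref{thm:eigen} go back to \cite{FF,BF}.

The simplification has three sources.
\begin{enumerate}[(1)]
\item We follow a single matrix entry, which is constant along a pair of lifted orbits. A three-point estimate and a geometric series then replace the block constructions and Solovay's lemma.
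\item The renormalized maps form a continuous path, and the intermediate value theorem forces a subsequence to converge. We need neither Ratner's measure classification nor a study of $\psi$ along the normalizer of $U$.
\item One $L^2$ computation replaces the branching theorem and the theory of invariant distributions.
\end{enumerate}
Besides standard ergodic theory, we quote only the spectral gap of $L^2(G/\Gamma)$ and the integral formula for spherical functions. We do not use or reprove the branching theorem of \cite{Ta}, its auxiliary comparison of $L^2$ and measurable cohomology, or its corollary on limit distributions.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and introduces the renormalized conjugacies. In Section \ref{sec:conj} we prove the shearing estimate (Proposition \ref{prop:shear}), apply it to show that these maps are asymptotically $SO(2,1)$-equivariant (Lemma \ref{lem:equiv}) and have a limit point (Lemma \ref{lem:limit}), and deduce Theorem \ref{thm:rigid}. Section \ref{sec:eigen}, which is independent of Section \ref{sec:conj}, proves Theorem \ref{thm:eigen}.

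\section{Preliminaries}\label{sec:prelim}
\subsection{Definitions}
We realize $G$ on $\R^{n+1}$, with basis $e_+,e_1,\dots,e_{n-1},e_-$ and form
\[
\langle v,v\rangle=2v_+v_--v_1^2-\dots-v_{n-1}^2.
\]
Then $K$ is the stabilizer of $o=(e_++e_-)/\sqrt2$. All nonzero nilpotent elements are equivalent under automorphisms of $G$. So we may assume that $Ue_-=e_1$, $Ue_1=e_+$, and that $U$ kills the other basis vectors. Thus
\begin{equation}\label{eq:u}
u^tv=v+tUv+\tfrac{t^2}2\langle v,e_+\rangle e_+,\qquad u^te_+=e_+.
\end{equation}
For $R>0$ let $a_Re_\pm=R^{\mp1}e_\pm$ and $a_Re_j=e_j$. The subgroup $H$ fixing $e_2,\dots,e_{n-1}$ is isomorphic to $PSL_2(\R)$, with
\[
u^t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
a_R=\begin{pmatrix}R^{-1/2}&0\\0&R^{1/2}\end{pmatrix},\qquad
\tilde u^p:=\begin{pmatrix}1&0\\p&1\end{pmatrix}.
\]
We have $a_Ru^ta_R^{-1}=u^{t/R}$ and $a_R\tilde u^pa_R^{-1}=\tilde u^{Rp}$. The flows $u^t$ and $a_{e^t}$ are ergodic on $X$ and $X_0$ by Moore's theorem \cite{Mo}.

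Let $P$ be the stabilizer of the line $\R e_+$. Its unipotent radical $N\cong\R^{n-1}$ contains $u^t$, and is contracted under conjugation by $a_R$ as $R\to\infty$. We have $C_G(U)=ZN$, where $Z\subset K$ is the compact group fixing $e_+,e_1,e_-$. The group $Z$ commutes with $H$.

Fix a right-invariant Riemannian metric on $G$ that is also left $K$-invariant, and let $|g|$ be the distance from $g$ to the identity. Then $|gg'|\le|g|+|g'|$ and $|g^{-1}|=|g|$. The metric $d(x,y)=\min\{|g|:y=gx\}$ on $X$ is complete. Elements of $G$ act on $X$ by Lipschitz maps, and elements of $K$ by isometries. We write $A\ll B$ for $A=O(B)$.

The matrix entry that we shall follow is
\[
\beta(g)=\langle ge_+,e_+\rangle\geq0.
\]
It satisfies $\beta(u^{t'}gu^t)=\beta(g)$, and it vanishes exactly on $P$. For $g$ in a fixed small neighborhood of the identity,
\begin{equation}\label{eq:conj}
|a_Rga_R^{-1}|\ll|g|+R\,\beta(g)^{1/2}\qquad(R\ge1).
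\end{equation}
To see this, write $g=q\tilde n_v$ with $q\in P$ and $|q|\ll|g|$. Here $v\in\R^{n-1}$, and $\tilde n_v$ is the element of the opposite horospherical group with $\tilde n_ve_+=e_++v+\frac12\|v\|^2e_-$. Then $\beta(g)$ is comparable to $\|v\|^2$. Moreover $a_R\tilde n_va_R^{-1}=\tilde n_{Rv}$, while $\Ad a_R$ is bounded on the Lie algebra of $P$ for $R\geq1$. This gives \eqref{eq:conj}.

Finally, we recall the spectral gap. The representation of $G$ on the functions of mean zero in $L^2(X_0)$ has no almost invariant vectors \cite[Lemma 3]{Be}. For any unitary representation of $G$ with this property, the averaging operator of a probability measure that is not supported on a closed amenable subgroup has spectral radius less than $1$ \cite[Theorem C]{Sh}. The elements $u^{\pm1},\tilde u^{\pm1}$ generate the discrete non-amenable group $PSL_2(\mathbf Z)$. Hence there is $c_0>0$ such that
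\begin{equation}\label{eq:gap}
\Var(F)\le c_0\big(\|F\circ u^1-F\|_2^2+\|F\circ\tilde u^1-F\|_2^2\big)\qquad(F\in L^2(X_0)).
\end{equation}

\subsection{Time-changes}
Let $\tau$ and $\psi$ be as in Theorem \ref{thm:rigid}. A measurable map that intertwines two flows almost everywhere, for each $t$, can be changed on a null set so that it intertwines them for all $t$ on an invariant conull set \cite[Proposition B.5]{Zi}. We always make this change and work on such a set. Thus
\begin{equation}\label{eq:z}
\psi(u^tx)=u^{z(x,t)}\psi(x),\qquad\text{where}\quad\xi(\psi(x),z(x,t))=t.
\end{equation}
The function $z$ is a cocycle: $z(x,s+t)=z(x,s)+z(u^sx,t)$. The next lemma is standard (cf.\ \cite[Lemma 3.1]{Ra}), and it is our only use of \eqref{eq:mix}.

\begin{lem}\label{lem:dev}
There are $\eta\in(0,1)$ and a measurable function $b$ on $X_0$ such that, for almost every $x$ and all $t$,
\[
|z(x,t)-t|\le b(x)\ell(t),\qquad\text{where}\quad\ell(t):=(1+|t|)^{1-\eta}.
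\]
\end{lem}
\begin{proof}
We may assume $\kappa<1$. Put $\eta=\kappa/4$ and $t_k=k^{1/\eta}$. By \eqref{eq:mix}, $\|\xi(\cdot,t)-t\|_2^2\ll|t|^{2-4\eta}$. Hence the inequality $|\xi(y,\pm t_k)\mp t_k|\le t_k^{1-\eta}$ fails on a set of measure $O(k^{-2})$. Since $t_{k+1}-t_k\ll t_k^{1-\eta}$ and $\tau$ is bounded, the Borel--Cantelli lemma gives $|\xi(y,t)-t|\ll_y\ell(t)$ for almost every $y$. Now substitute $y=\psi(x)$, replace $t$ by $z(x,t)$, and use $|z(x,t)|\le\|\tau^{-1}\|_\infty|t|$.
\end{proof}

For $R\geq1$ define the \emph{renormalized conjugacy} $\psi_R=a_R\circ\psi\circ a_R^{-1}$. It satisfies
\[
\psi_R(u^tx)=u^{z_R(x,t)}\psi_R(x),\qquad z_R(x,t)=R^{-1}z(a_R^{-1}x,Rt),
\]
and
\begin{equation}\label{eq:zR}
|z_R(x,t)-t|\le R^{-\eta}\,b(a_R^{-1}x)\,\ell(t),\qquad(\psi_R)_*\mu_0\le\|\tau\|_\infty\,\mu.
\end{equation}
Convergence in measure of maps $X_0\to X$ is described by the complete metric
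\[
\rho(\chi,\chi')=\int\min\{1,d(\chi(x),\chi'(x))\}\,d\mu_0(x).
\]
By Lusin's theorem, the path $R\mapsto\psi_R$ is continuous for $\rho$.

\section{Rigidity of measurable conjugacies}\label{sec:conj}
In this section we prove Theorem \ref{thm:rigid}. We shall find a limit point $\Psi$ of the path $\psi_R$. It commutes with $u^t$, and comparing it with a nearby $\psi_R$ will produce the transfer function.

\subsection{The shearing estimate}
Fix a compact set $Q\subset X$ of positive measure. For $C\geq1$ let
\[
Y_C=\big\{y\in X:\ \text{for each }W\ge C\text{ there is }R\in[W^{1+\eta/10},W^{1+\eta/5}]\text{ with }a_Ry\in Q\big\}.
\]
These sets are closed and increase with $C$. By Birkhoff's theorem for the flow $a_{e^t}$, we have $\mu(Y_C)\to1$. When $X$ is compact, one may take $Q=Y_C=X$.

\begin{prop}[Shearing]\label{prop:shear}
For every $C\geq1$ there is $\epsilon>0$ with the following property. Let $y,y'\in X$, $T>0$ and $E\subset[0,T]$. Suppose that for each $t\in E$ we are given $\sigma(t),\sigma'(t)\in\R$ and $g_t\in G$ such that
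\begin{enumerate}[(i)]
\item $u^{\sigma'(t)}y'=g_tu^{\sigma(t)}y$, with $|g_t|\le\epsilon$ and $u^{\sigma(t)}y\in Y_C$;
\item $|\sigma(t)-\sigma(s)-(t-s)|\le C\ell(t-s)$ for all $s,t\in E$, and likewise for $\sigma'$.
\end{enumerate}
Then $\beta(g_t)\le T^{-2-\eta/2}$ for all $t\in E$ outside a set of Lebesgue measure at most $T/4$.
\end{prop}

\subsection{Two quantitative lemmas}
The first lemma lifts an identity from $X$ to $G$.

\begin{lem}\label{lem:lift}
For every $C\ge1$ there are $\epsilon_1\in(0,1)$ and $W_1\ge C$ with the following property. Suppose that $W\geq W_1$, $y\in Y_C$, and
\[
|r|,|r'|\le3CW,\qquad|g|,|g'|\le\epsilon_1,\qquad\beta(g),\beta(g')\le W^{-2-\eta/2}.
\]
If $u^{r'}gy=g'u^ry$, then $u^{r'}g=g'u^r$.
\end{lem}
\begin{proof}
The element $\gamma=u^{-r}g'^{-1}u^{r'}g$ fixes $y$. Choose $R$ as in the definition of $Y_C$. Then $a_R\gamma a_R^{-1}$ fixes the point $a_Ry\in Q$, and by \eqref{eq:conj},
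\[
|a_R\gamma a_R^{-1}|\ll\epsilon_1+RW^{-1-\eta/4}+CW/R\ll\epsilon_1+CW^{-\eta/20}.
\]
Since $Q$ is compact and $\Gamma$ is discrete, a sufficiently small element that fixes a point of $Q$ is the identity. So $\gamma$ is trivial if $\epsilon_1$ is small and $W_1$ is large.
\end{proof}

The second lemma says that two lifted orbits which are close at three distant times have small $\beta$.

\begin{lem}\label{lem:three}
Assume condition (ii) of Proposition \ref{prop:shear}. Let $t_1,t_2,t_3\in E$ be at mutual distances at least $D>0$, with $|g_{t_i}|\le1$. If $g=u^{-\sigma'(t_i)}g_{t_i}u^{\sigma(t_i)}$ is independent of $i$, then
\[
\beta(g_{t_1})\ll_C D^{-2-\eta}.
\]
\end{lem}
\begin{proof}
Since $\beta(g_{t_1})\ll1$, we may assume that $D$ is large in terms of $C$. Write $g_i,\sigma_i,\sigma_i'$ for the data at $t_i$, and put $p_i=\langle g_ie_-,e_+\rangle\ge0$.

Fix $i\ne j$, and let $r=\sigma_i-\sigma_j$ and $r'=\sigma'_i-\sigma'_j$. Then $g_iu^r=u^{r'}g_j$. By (ii), both $r$ and $r'$ equal $(t_i-t_j)(1+O(D^{-\eta}))$. Using \eqref{eq:u} and the invariance of the form, we get
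\[
\frac{r^2}2=\langle u^re_-,e_-\rangle=\langle u^{r'}g_je_-,g_ie_-\rangle=\frac{r'^2}2\,p_ip_j+O(|r'|).
\]
Thus $p_ip_j=1+O(D^{-\eta})$ for all three pairs, and therefore $p_i=1+O(D^{-\eta})$ for each $i$.

On the other hand, $p_i-1$ is the value at $\sigma_i$ of the polynomial
\[
\sigma\longmapsto\langle gu^{-\sigma}e_-,e_+\rangle-1.
\]
This polynomial has degree at most $2$, and its coefficient of $\sigma^2$ is $\beta(g)/2=\beta(g_1)/2$. By Lagrange interpolation,
\[
\frac{\beta(g_1)}2=\sum_{i=1}^3\frac{p_i-1}{\prod_{j\ne i}(\sigma_i-\sigma_j)}\ll_C D^{-2-\eta}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:shear}}
Let $W_0\ge W_1$ be a power of $2$, to be chosen large in terms of $C$. Take $\epsilon\le\epsilon_1$ so small that $|g|\le\epsilon$ implies $\beta(g)\le W_0^{-2-\eta/2}$. For each power of two $W\geq W_0$, put
\[
E_W=\{t\in E:\ (2W)^{-2-\eta/2}<\beta(g_t)\le W^{-2-\eta/2}\}.
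\]
Every $t\in E$ with $\beta(g_t)>T^{-2-\eta/2}$ lies in some $E_W$ with $W_0\le W\le T$.

Let $I$ be an interval of length $W$, and let $s,t\in E_W\cap I$. By (i),
\[
u^{\sigma'(t)-\sigma'(s)}g_s\cdot u^{\sigma(s)}y=g_tu^{\sigma(t)-\sigma(s)}\cdot u^{\sigma(s)}y.
\]
By (ii), both increments are at most $3CW$ in absolute value. Lemma \ref{lem:lift} therefore shows that $u^{-\sigma'(t)}g_tu^{\sigma(t)}$ is constant on $E_W\cap I$.

If three points of $E_W\cap I$ are at mutual distances at least $D$, Lemma \ref{lem:three} gives $W^{-2-\eta/2}\ll_CD^{-2-\eta}$, and so $D\ll_CW^{1-\eta/6}$. Hence $E_W\cap I$ is covered by two intervals of length $O_C(W^{1-\eta/6})$. For $W\le T$, the interval $[0,T]$ is covered by at most $2T/W$ intervals $I$, so $E_W$ lies in a set of measure $O_C(TW^{-\eta/6})$. The sum over $W$ is $O_C(TW_0^{-\eta/6})$, which is at most $T/4$ if $W_0$ is large enough.\qed

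\medskip
We shall use the following stationary form of the proposition twice.

\begin{cor}\label{cor:stat}
There is $\epsilon_0\in(0,1)$, depending only on $X$ and $\eta$, with the following property. Let a measurable flow, also written $u^t$, preserve a probability measure $\nu$ on a space $\Omega$, and let $\zeta$ be a measurable real cocycle over it. Let $\chi,\chi':\Omega\to X$ be measurable maps with
\[
\chi_*\nu=\mu,\qquad\chi(u^t\omega)=u^t\chi(\omega),\qquad\chi'(u^t\omega)=u^{\zeta(\omega,t)}\chi'(\omega).
\]
Suppose that, on a set of measure at least $\frac12$,
\begin{equation}\label{eq:close}
d(\chi(\omega),\chi'(\omega))<\epsilon_0\qquad\text{and}\qquad|\zeta(\omega,t)-t|\le\ell(t)\ \text{ for all }t.
\end{equation}
Then there is a set $B\subset\Omega$ of positive measure such that
\begin{enumerate}[(a)]
\item $\chi'(\omega)\in C_G(U)\chi(\omega)$ for all $\omega\in B$;
\item $\zeta(\omega,t)-t$ is bounded on the set of pairs $(\omega,t)$ with $\omega,u^t\omega\in B$.
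\end{enumerate}
\end{cor}
\begin{proof}
Fix $C$ with $\mu(Y_C)>\frac78$, and let $\epsilon_0\le\epsilon_1$ be given by Proposition \ref{prop:shear}. Let $B_0$ be the set where \eqref{eq:close} holds and $\chi(\omega)\in Y_C$, so that $\nu(B_0)>\frac38$. On $B_0$ write $\chi'(\omega)=g(\omega)\chi(\omega)$, with $g$ measurable and $|g(\omega)|<\epsilon_0$.

For each $\omega\in\Omega$, apply the proposition to $y=\chi(\omega)$ and $y'=\chi'(\omega)$, with
\[
E=\{t\in[0,T]:u^t\omega\in B_0\},\quad\sigma(t)=t,\quad\sigma'(t)=\zeta(\omega,t),\quad g_t=g(u^t\omega).
\]
Condition (ii) follows from the cocycle identity. Integrating the conclusion over $\omega$ gives
\[
\nu\{\omega\in B_0:\beta(g(\omega))>T^{-2-\eta/2}\}\le\tfrac14.
\]
Letting $T\to\infty$, we find that $B=\{\omega\in B_0:g(\omega)\in P\}$ has positive measure.

Suppose that $\omega,u^t\omega\in B$. Then $u^{\zeta(\omega,t)}g(\omega)\chi(\omega)=g(u^t\omega)u^t\chi(\omega)$. Since $\beta$ vanishes on $P$, Lemma \ref{lem:lift} applies with $W$ as large as we like. As $N$ is abelian and normal in $P$, it gives
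\[
g(u^t\omega)g(\omega)^{-1}=\exp\big(\zeta(\omega,t)U-t\Ad g(\omega)U\big)\in N.
\]
The left side is bounded, so the vector $\zeta(\omega,t)U-t\Ad g(\omega)U$ is bounded, uniformly in $\omega$ and $t$. By Poincar\'e recurrence, almost every $\omega\in B$ admits arbitrarily large such $t$. Dividing by $t$ and using \eqref{eq:close}, we get $\Ad g(\omega)U=U$. After discarding a null set from $B$, this proves (a), and the bound on the vector becomes (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}
We first show that the maps $\psi_R$ are asymptotically $H$-equivariant.

\begin{lem}\label{lem:equiv}
For every $h\in H$, we have $\rho(\psi_R\circ h,h\circ\psi_R)\to0$ as $R\to\infty$.
\end{lem}
\begin{proof}
The elements $h$ with this property form a group, because $H$ preserves $\mu_0$ and acts on $X$ by Lipschitz maps. By \eqref{eq:zR} this group contains every $u^t$. Since these elements and $\tilde u^1$ generate $H$, it remains to treat $h=\tilde u^1$.

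Put $p=1/R$, and define $T$ by $R=T^{1+\eta/8}$, so that $pT\to0$. For $t\ge0$ we have
\begin{equation}\label{eq:comm}
u^t\tilde u^p=h_tu^{\theta(t)},\qquad\theta(t)=\frac t{1+pt},\qquad h_t=\begin{pmatrix}1+pt&0\\p&(1+pt)^{-1}\end{pmatrix},
\end{equation}
and $|h_t|\to0$ uniformly for $t=O(T)$.

Fix $\delta>0$. Choose a compact set $L\subset X_0$ with $\mu_0(L)>1-\delta$, and a constant $C$, such that $\psi|_L$ is continuous, $\psi(L)\subset Y_C$, and $b\le C$ on $L$. For $x\in X_0$ put $\tilde x=\tilde u^px$ and
\[
E=\{t\in[0,T]:\ u^t\tilde x\in L,\ u^{\theta(t)}x\in L\}.
\]
The mean over $x$ of the measure of $[0,T]\setminus E$ is at most $2\delta T$. So, for all $x$ outside a set of measure $6\delta$, we have $x,\tilde x\in L$ and $E$ has measure at least $T/2$. Fix such an $x$. The estimates below are uniform in $x$, and their constants may depend on $C$.

We apply Proposition \ref{prop:shear} to
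\[
y=\psi(\tilde x),\quad y'=\tilde u^p\psi(x),\quad\sigma(t)=z(\tilde x,t),\quad\sigma'(t)=\theta^{-1}\big(z(x,\theta(t))\big).
\]
Both $\sigma(t)$ and $\sigma'(t)$ are $O(T)$. By \eqref{eq:z} and \eqref{eq:comm},
\[
u^{\sigma(t)}y=\psi(u^t\tilde x)=\psi(h_tu^{\theta(t)}x),\qquad u^{\sigma'(t)}y'=h_{\sigma'(t)}\psi(u^{\theta(t)}x).
\]
Since $\psi$ is uniformly continuous on $L$, condition (i) holds for large $R$, with $\sup_{t\in E}|g_t|\to0$.

Condition (ii) for $\sigma$ follows from the cocycle identity and the bound $b\le C$ on $L$. For $\sigma'$, put $w(t)=z(x,\theta(t))-\theta(t)$. Since $|\theta(t)-\theta(s)|\le|t-s|$, the same argument gives $|w(t)-w(s)|\le C\ell(t-s)$ for $s,t\in E$. Also $|w(t)|\le C\ell(T)$. Writing $\theta=\theta(t)$ and $w=w(t)$, we have
\[
\sigma'(t)-t=\theta^{-1}(\theta+w)-\theta^{-1}(\theta)=\frac{w}{(1-p\theta)(1-p\theta-pw)}.
\]
On the rectangle $0\le\theta\le T$, $|w|\le C\ell(T)$, the last expression has $w$-derivative $O(1)$ and $\theta$-derivative $O(p\,\ell(T))=O(T^{-\eta})$. Hence, for $s,t\in E$,
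\[
|\sigma'(t)-\sigma'(s)-(t-s)|\ll\ell(t-s)+T^{-\eta}|t-s|\ll\ell(t-s).
\]
So (ii) holds after enlarging $C$, independently of $R$.

For large $R$ the proposition yields $t\in E$ with $\beta(g_t)\le T^{-2-\eta/2}$. Apply $a_R$ to the identity in (i). By \eqref{eq:conj},
\[
d(a_Ry,a_Ry')\le|u^{\sigma(t)/R}|+|u^{\sigma'(t)/R}|+|a_Rg_ta_R^{-1}|\ll T/R+|g_t|+RT^{-1-\eta/4}\longrightarrow0.
\]
But $a_Ry=\psi_R(\tilde u^1a_Rx)$ and $a_Ry'=\tilde u^1\psi_R(a_Rx)$. Since $a_R$ preserves $\mu_0$, we obtain $\limsup_R\rho(\psi_R\circ\tilde u^1,\tilde u^1\circ\psi_R)\le6\delta$. Now let $\delta\to0$.
\end{proof}

Next we show that the path $\psi_R$ cannot keep moving, except by elements of $Z$.

\begin{lem}\label{lem:limit}
There is a sequence $R_k\to\infty$ along which $\psi_{R_k}$ converges in measure.
\end{lem}
\begin{proof}
Consider the continuous function
\[
\mathcal D(R,R')=\min_{m\in Z}\rho(m\psi_R,\psi_{R'}).
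\]
It suffices to show that $\mathcal D(R,R')\to0$ as $R,R'\to\infty$. Indeed, we can then choose $R_k\to\infty$ and, inductively, $m_k\in Z$ such that $\rho(m_k\psi_{R_k},m_{k+1}\psi_{R_{k+1}})<2^{-k}$. The sequence $m_k\psi_{R_k}$ converges, and we pass to a subsequence along which $m_k$ converges.

Suppose that $\mathcal D(R,R')$ does not tend to $0$. Since $\mathcal D(R,R)=0$, the intermediate value theorem gives $\epsilon\in(0,\epsilon_0/2)$, sequences $R_k,R'_k\to\infty$, and $m_k\in Z$ such that
\begin{equation}\label{eq:ivt}
\mathcal D(R_k,R_k')=\rho(m_k\psi_{R_k},\psi_{R_k'})=\epsilon\qquad\text{for all }k.
\end{equation}
Let $\Phi_k=(m_k\psi_{R_k},\psi_{R'_k}):X_0\to X\times X$. By \eqref{eq:zR}, the marginals of $(\Phi_k)_*\mu_0$ are at most $\|\tau\|_\infty\mu$. Passing to a subsequence, we may thus assume that these measures converge weakly to a probability measure $\nu$.

Let $H$ act diagonally on $X\times X$. For $F\in C_c(X\times X)$ and $h\in H$, Lemma \ref{lem:equiv} gives
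\[
\|F\circ\Phi_k\circ h-F\circ h\circ\Phi_k\|_2\longrightarrow0.
\]
It follows that $\nu$ is $H$-invariant. Its marginals are invariant and absolutely continuous, so they equal $\mu$. Applying \eqref{eq:gap} to $F\circ\Phi_k$ and passing to the limit, we see that \eqref{eq:gap} also holds for $F$ on $(X\times X,\nu)$. By density it holds for all $F\in L^2(\nu)$. Hence $\nu$ is $H$-ergodic.

By \eqref{eq:ivt} we have $\int\min\{1,d(y,y')\}\,d\nu=\epsilon$, so $d(y,y')<\epsilon_0$ with probability at least $\frac12$. Apply Corollary \ref{cor:stat} to the two projections of $X\times X$, with $\zeta(\omega,t)=t$. It shows that $y'\in ZNy$ on a set of positive measure. On this set $d(Za_Ry,a_Ry')\to0$ as $R\to\infty$, since $a_R$ commutes with $Z$ and contracts $N$. By Poincar\'e recurrence for $a_R$, we have $y'\in Zy$ almost everywhere on this set.

The compact set $\{m\in Z:y'=my\}$ is an $H$-invariant function of $(y,y')$. By ergodicity it is almost everywhere constant, and we have just seen that it is nonempty. So there is $m\in Z$ with $y'=my$ for $\nu$-almost every $(y,y')$. Then
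\[
\mathcal D(R_k,R_k')\le\rho(mm_k\psi_{R_k},\psi_{R'_k})\longrightarrow\int\min\{1,d(my,y')\}\,d\nu=0,
\]
which contradicts \eqref{eq:ivt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $\Psi=\lim\psi_{R_k}$ be given by Lemma \ref{lem:limit}. By Lemma \ref{lem:equiv}, $\Psi$ commutes with $u^t$. The measure $\Psi_*\mu_0$ is invariant and at most $\|\tau\|_\infty\mu$, so it equals $\mu$. By \eqref{eq:zR}, for $R=R_k$ large enough, Corollary \ref{cor:stat} applies with $\Omega=X_0$, $\chi=\Psi$, $\chi'=\psi_R$ and $\zeta=z_R$.

Thus the cocycle $w(x,t)=z_R(x,t)-t$ is bounded on the pairs with $x,u^tx\in B$, for some set $B$ of positive measure. By ergodicity, almost every orbit spends positive time in $B$. The cocycle identity then shows that
\[
F_0(x)=\esssup_{\{t\,:\,u^tx\in B\}}w(x,t)
\]
is finite on an invariant conull set, and that $F_0(u^tx)=F_0(x)-w(x,t)$ for all $t$. Put $F_1(x)=RF_0(a_Rx)$. Then
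\[
z(x,t)-t=R\,w(a_Rx,t/R)=F_1(x)-F_1(u^tx).
\]

Finally, let $F=F_1\circ\psi^{-1}$. Given $y=\psi(x)$ and $T\in\R$, take $t=\xi(y,T)$. Then $z(x,t)=T$ and $\psi(u^tx)=u^Ty$, so the last identity reads
\[
\int_0^T(\tau-1)(u^sy)\,ds=F(u^Ty)-F(y).
\]
Hence $\tau$ is measurably cohomologous to $1$. For $c\in C_G(U)$, replacing $y$ by $cy$ shows that $\tau\circ c$ is also cohomologous to $1$, and therefore to $\tau$.
\end{proof}

\section{Ergodic averages of eigenfunctions}\label{sec:eigen}
We now prove Theorem \ref{thm:eigen}, by showing that suitably renormalized ergodic integrals of $f$ converge in $L^2$ to a nonzero function. We may assume that $\|f\|_2=1$. Write the eigenvalue as $s(n-1-s)$; the hypothesis means that we can take $0<s<\frac12$.

\subsection{The spherical function}
The function $\varphi(g)=\int_Xf(gx)f(x)\,d\mu(x)$ is bi-$K$-invariant and equals $1$ at the identity. It is a Laplace eigenfunction on $K\backslash G$ with the same eigenvalue as $f$. It is therefore the spherical function
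\[
\varphi(g)=c_n\int_0^\pi(\cosh r-\sinh r\cos\vartheta)^{-s}\sin^{n-2}\vartheta\,d\vartheta,\qquad\cosh r=\langle go,o\rangle,
\]
where $c_n>0$ normalizes the measure \cite[Chapter IV, Theorem 4.3]{He}. We have $1-\tanh r\cos\vartheta\ge\frac12(1-\cos\vartheta)$, and $(1-\cos\vartheta)^{-s}$ is integrable. By dominated convergence, there is $c>0$ such that
\begin{equation}\label{eq:sph}
\langle go,o\rangle^s\varphi(g)\ \text{ is bounded, and tends to }c\text{ as }\langle go,o\rangle\to\infty.
\end{equation}
Moreover, \eqref{eq:u} gives
\begin{equation}\label{eq:dist}
\langle a_R^{-1}u^ta_{R'}o,o\rangle=\frac{RR'}4\Big(t^2+\frac2{R^2}+\frac2{R'^2}\Big).
\end{equation}
Taking $R=R'=1$, we get $\varphi(u^t)\ll|t|^{-2s}$. Since $f$ has mean zero, $1+\epsilon f\in\mathbf K(X)$ whenever $|\epsilon|\,\|f\|_\infty<1$. This is the second assertion of Theorem \ref{thm:eigen}.

\subsection{Proof of Theorem \ref{thm:eigen}}
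It remains to show that $f$ is not measurably cohomologous to $0$. Define
\[
S_R(x)=R^{s-1}\int_0^Rf(u^ta_R^{-1}x)\,dt=R^s\int_0^1f(a_R^{-1}u^tx)\,dt.
\]
Then
\[
\int_XS_RS_{R'}\,d\mu=\int_0^1\!\!\int_0^1(RR')^s\,\varphi(a_R^{-1}u^{t-t'}a_{R'})\,dt\,dt'.
\]
By \eqref{eq:sph} and \eqref{eq:dist}, the integrand is $O(|t-t'|^{-2s})$, and for $t\neq t'$ it tends to $4^sc\,|t-t'|^{-2s}$ as $R,R'\to\infty$. Since $2s<1$, dominated convergence shows that $\int S_RS_{R'}\,d\mu$ tends to a finite positive limit. Hence $\|S_R-S_{R'}\|_2\to0$, and $S_R$ converges in $L^2(X)$ to a nonzero function.

If $f$ were cohomologous to $0$, with measurable transfer function $F$, we would have
\[
S_R=R^{s-1}F\circ(u^Ra_R^{-1})-R^{s-1}F\circ a_R^{-1}.
\]
Both terms on the right have the distribution of $R^{s-1}F$. So $S_R$ would tend to $0$ in measure, a contradiction.\qed

\end{document}
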